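\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathbb K}
\newcommand{\h}{\hbar}
\newcommand{\ot}{\otimes}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cO}{\mathcal O}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\overline{HH}{}^{\bullet}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A Duflo Isomorphism for Quantum Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Poisson homogeneous space of a finite-dimensional Lie bialgebra. We show that the center of every equivariant quantization of $X$ is a ring of invariant functions on a classical homogeneous space. Its Hochschild cohomology ring, modulo the classes killed by $\h$, is the corresponding Lie algebra cohomology ring. For Etingof--Kazhdan quantum groups we deduce that these rings are the undeformed Poisson center and Poisson cohomology of $X$ in two cases. The first is that of the star products defined by the Etingof--Kazhdan twist of an even associator; it covers quotients by Poisson subgroups and the Fock--Rosly brackets. The second is that of arbitrary quantizations, when the Lagrangian subalgebra of $X$ is semisimple. This extends Duflo's theorem to homogeneous spaces, in all cohomological degrees.
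\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a finite-dimensional Lie bialgebra over an algebraically closed field $\kk$ of characteristic~$0$, and let $\dd=\g\oplus\g^*$ be its double. By a Poisson homogeneous space we mean a smooth affine variety or a formal polydisc $X$, with a Poisson structure $\pi$ and a transitive Poisson action of $\g$. Drinfeld~\cite{Dr3} attached to each point $p\in X$ a Lagrangian subalgebra $\mf l_p\subset\dd$. If $U$ is a quantized enveloping algebra of $\g$, a quantization of $X$ over $U$, or quantum homogeneous space, is a $U$-module algebra $B$ which quantizes the Poisson algebra $\cO(X)$.

Duflo's theorem~\cite{Du} identifies the center of the enveloping algebra of a finite-dimensional Lie algebra $\mf a$ with the Poisson center of $\cO(\mf a^*)$. Brochier~\cite{Br} extended it to the Etingof--Kazhdan quantization of any Poisson group. We address the same problem for homogeneous spaces, and for the whole Hochschild cohomology. Write $\HH(B)$ for the quotient of $HH^\bullet(B)$ by the ideal of classes killed by $\h$. Its degree zero part is the center $Z(B)$, and it agrees with $HH^\bullet(B)$ once $\h$ is inverted. Our main result is the following (Theorem~\ref{thm:duflo} below).

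\begin{thm}\label{thm:A}
Let $U$ be the Etingof--Kazhdan quantization of $\g$, and let $J\in U(\dd)^{\ot2}[[\h]]$ be the twist which defines it. Let $B$ be a quantization of $X$ over $U$. Assume one of the following.
\begin{itemize}
\item[(a)] The action of $\g$ extends to an action of $\dd$ with coisotropic stabilizers, $B$ is $\cO(X)[[\h]]$ with its product twisted by $J$, and the associator is even.
\item[(b)] The Lie algebras $\mf l_p$ are semisimple. Here $B$ and the associator are arbitrary.
\end{itemize}
Then $\HH(B)$ is isomorphic, as a graded $\kk[[\h]]$-algebra, to the extension of scalars $H^\bullet_\pi(X)[[\h]]$ of the Poisson cohomology. In particular $Z(B)\cong H^0_\pi(X)[[\h]]$, where $H^0_\pi(X)$ is the Poisson center.
\end{thm}

\begin{cor}\label{cor:intro}
The star product defined by the Etingof--Kazhdan twist of an even associator satisfies this conclusion on the following spaces:
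\begin{itemize}
\item[(i)] every formal or affine quotient $G/H$ of a Poisson group by a Poisson subgroup;
\item[(ii)] every Poisson homogeneous space whose bracket is induced by a triangular or quasitriangular $r$-matrix, and in particular the Fock--Rosly spaces of graph connections.
\end{itemize}
\end{cor}

Case (b) applies for instance to quasi-split symmetric spaces (Remark~\ref{rmk:sym}). Some hypothesis is needed: the relation $[y_1,y_2]=\h^2$ defines a translation invariant quantization of the zero bracket on the plane, and its center is $\kk[[\h]]$. In general the answer is still classical, but the classical data have to be deformed (Theorem~\ref{thm:general} below).

\begin{thm}\label{thm:B}
Let $U$ be any quantization of $\g$, and let $B$ be any quantization over $U$ of a formal Poisson homogeneous space with origin $p$. There are a quadratic Lie algebra $\dd_\h$ over $\kk[[\h]]$ and Lagrangian subalgebras $\mf m,\mf l_\h\subset\dd_\h$, deforming $\g^*,\mf l_p\subset\dd$, such that as graded algebras
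\[
\HH(B)\cong H^\bullet\big(\mf m,\ \Hom_{U(\mf l_\h)}(U(\dd_\h),\kk[[\h]])\big).
\]
Thus $Z(B)$ is the ring of functions on the double coset space $\exp\mf m\backslash\exp\dd_\h/\exp\mf l_\h$.
\end{thm}

The proof has three steps. We first express $\HH(B)$ in terms of Davydov's full center $L$ of $B$, which is a braided commutative algebra over the quantum double~\cite{Da1,Da2}. Next we move $L$ to the Drinfeld category. There every commutative algebra turns out to be an ordinary commutative algebra, and this gives Theorem~\ref{thm:B}. Finally we show that this ordinary algebra is undeformed in cases (a) and (b). In case (a) the isomorphism involves a correction, which is a central element of the enveloping algebra of $\mf q/\mf q^\perp$, where $\mf q\subset\dd$ is a stabilizer.

For $X=G$, the degree zero part of case (a) is~\cite[Theorem~4.1]{Br}. We use two ideas from that paper: a product defined by a cocommutative coalgebra of the Drinfeld category is undeformed, and pairings must be normalized as in Le--Murakami~\cite{LM} before such a coalgebra is dualized. Feng--Tsygan~\cite{FT} computed the Hochschild homology of the standard quantum groups. For quantum homogeneous spaces, Kr\"ahmer proved duality theorems~\cite{Kr1} and computed the Hochschild cohomology ring of the standard Podle\'s sphere~\cite{Kr2}; these results are for numerical $q$, whereas ours are formal in $\h$. The classical counterpart of Theorem~\ref{thm:B} is Lu's description of the Poisson cohomology of $G/H$~\cite{Lu}. Hochschild cohomology with coefficients in a smash product is studied as a braided commutative algebra in~\cite{Ne}.

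Kontsevich's formality theorem and its compatibility with cup products~\cite{Ko,MT} express the Hochschild cohomology of any star product through some formal Poisson structure. This does not give the theorems above, because it provides no description of that structure for an equivariant star product. We do not use the formality theorem.

\section{Poisson homogeneous spaces}\label{sec:poisson}

All algebras and representations over $\kk[[\h]]$ are topologically free. Tensor products and enveloping algebras over $\kk[[\h]]$ are $\h$-adically completed. Let $x_i$ be a basis of $\g$, let $x^i$ be the dual basis, and put $r=\sum x_i\ot x^i$.

Let $A=\cO(X)$ and let $T$ be the $A$-module of vector fields. Points of $X$ are closed points, so a formal polydisc has only one. Transitivity means that $A\ot\g\to T$ is onto. Its kernel $\mathcal H$ is a projective $A$-module whose fibers are the stabilizers $\mf h_p$. The action is Poisson if
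\begin{equation}\label{eq:poisson}
x\{a,b\}=\{xa,b\}+\{a,xb\}+m_A\big(\delta(x)(a\ot b)\big),\qquad x\in\g,\quad a,b\in A,
\end{equation}
where $m_A$ is the product of $A$ and $\delta$ is the cobracket. Identifying $T_p^*X$ with $\mf h_p^\perp\subset\g^*$, the Lagrangian subalgebra at $p$ is
\[
\mf l_p=\{\xi-v\ :\ \xi\in\mf h_p^\perp,\ v\in\g,\ v\equiv\pi_p(\xi,-)\bmod \mf h_p\}.
\]

A quantization of $X$ over $U$ is a $U$-module algebra structure on $B=A[[\h]]$ which reduces to the given one modulo $\h$, and such that $[a,b]=\h\{a,b\}+O(\h^2)$. We denote by $C^\bullet(B)$ its Hochschild complex. In the formal case the product, the action and the cochains are required, as usual, to be series of polydifferential operators. In both cases the cohomology of $C^\bullet(B)/\h$ is $\Lambda^\bullet T$, by the Hochschild--Kostant--Rosenberg theorem. The Bockstein operator on it is the Poisson differential $d_\pi$, with $d_\pi a=\{-,a\}$ for $a\in A$.

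We will use the following standard fact twice. Let $W$ be a Hopf algebra over $\kk$ or $\kk[[\h]]$. We call a module free if it has the form $W\ot V'$. We call it coinduced if it has the form $\Hom(W,V')$, with $(w'f)(w)=f(ww')$.

\begin{lem}\label{lem:cup}
Let $V$ be a $W$-module algebra and $V\to I^\bullet$ a resolution by coinduced modules. Suppose that a $W$-linear chain map $I\ot I\to I$ extends the product of $V$. Then $H^\bullet(I^W)\cong H^\bullet(W,V)$ as algebras.
\end{lem}
\begin{proof}
Let $P$ be a free resolution of the trivial module. A diagonal $P\to P\ot P$ defines a product on the double complex $\Hom_W(P,I)$. The natural maps to it from $I^W$ and from $\Hom_W(P,V)$ are multiplicative. The first is a quasi-isomorphism because $I$ is coinduced, and the second because $P$ is free.
\end{proof}

Consider the convolution algebra $K^\bullet=\Hom(U(\g^*),\Lambda^\bullet T)$ with the derivation
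\begin{equation}\label{eq:beta}
(\beta c)(w)=d_\pi c(w)-\sum_i x_i\wedge c(x^iw).
\end{equation}
Equation~\eqref{eq:poisson} says that $\beta^2=0$. The cocycles of degree zero form the algebra
\[
L_0=\Big\{f\colon U(\g^*)\to A\ :\ \{b,f(w)\}=\sum_i (x_ib)\,f(x^iw)\ \text{ for all } b,w\Big\}.
\]

\begin{prop}\label{prop:classical}
The complex $K^\bullet$ is a resolution of $L_0$. The algebra $L_0$ is isomorphic to the completed symmetric algebra $\widehat S_A(\mathcal H)$, with augmentation $f\mapsto f(1)$. Moreover $H^\bullet(\g^*,L_0)\cong H^\bullet_\pi(X)$ as algebras.
\end{prop}
\begin{proof}
Let $F^nK^q$ consist of the maps vanishing on elements of PBW degree less than $n-q$. This filtration is complete and multiplicative. The first term of~\eqref{eq:beta} raises it and the second preserves it. The associated graded complex is therefore $S_A(A\ot\g)\ot_A\Lambda T$, with differential $-\sum\partial/\partial x_i\ot(x_i\wedge-)$.

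Choose a splitting $A\ot\g=\mathcal H\oplus T$. The graded complex becomes the tensor product of $S_A(\mathcal H)$ with the de Rham complex of $S_A(T)$ over $A$, so its cohomology is $S_A(\mathcal H)$ in degree zero. Hence $K$ is exact in positive degrees and $\operatorname{gr}L_0=S_A(\mathcal H)$. Since $X$ is smooth and $\mathcal H$ is projective, we can lift first $A$ and then $\mathcal H$ to $L_0$, which gives the second claim. The last one follows from Lemma~\ref{lem:cup}, because $K^{\g^*}=(\Lambda T,d_\pi)$.
\end{proof}

Thus $L_0$ is the ring of functions on a smooth formal thickening $Y$ of $X$, of dimension $\dim\g$.

\section{Commutative algebras over a quantum double}

\subsection{The double and the Drinfeld category}

Let $U$ be a quantization of $\g$. Its quantum double~\cite[Section~13]{Dr1} is a quantization $D$ of $\dd$. It contains $U$ and a deformation $W$ of $U(\g^*)$ as Hopf subalgebras, and the product $U\ot W\to D$ is bijective. Its $R$-matrix $R=\sum R'\ot R''$ lies in $U\ot W$ and satisfies $R=1+\h r+O(\h^2)$ and
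\begin{equation}\label{eq:R}
R\Delta=\Delta^{\rm op}R,\qquad(\Delta\ot\id)R=R_{13}R_{23},\qquad(\id\ot\Delta)R=R_{13}R_{12}.
\end{equation}
The braiding of $D$-modules is $c=\sigma R$, where $\sigma$ is the flip.

Let $\Phi$ be a Drinfeld associator. For a Lie algebra with an invariant symmetric tensor $t$, the Drinfeld category is its category of modules with the usual coproduct $\Delta_0$, the associativity constraint $\Phi=\Phi(\h t_{12},\h t_{23})$ and the braiding $c=\sigma e^{\h t/2}$.

\begin{thm}[{Drinfeld~\cite[Theorems~A$''$ and~B]{Dr2}}]\label{thm:drinfeld}
There are a Lie algebra $\dd_\h$ over $\kk[[\h]]$ deforming $\dd$, an invariant symmetric tensor $t\equiv r+r_{21}$, an algebra isomorphism $D\cong U(\dd_\h)$ equal to the identity modulo $\h$, and a counital twist $J=1+O(\h)$ such that
\[
\Delta=J^{-1}\Delta_0J,\qquad R=J_{21}^{-1}e^{\h t/2}J,\qquad \Phi\,J_{12,3}J_{12}=J_{1,23}J_{23}.
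\]
\end{thm}

In other words, $J$ makes the identity functor a braided equivalence between $D$-modules and the Drinfeld category of $(\dd_\h,t)$.

By the Etingof--Kazhdan quantization we mean the one in~\cite[Sections~2--4]{EK}. It comes in the above form, with $\dd_\h=\dd[[\h]]$, $t=r+r_{21}$ and $J=1+\h r/2+O(\h^2)$. Let $M_+=U(\dd)/U(\dd)\g$ and $M_-=U(\dd)/U(\dd)\g^*$, with generators $1_\pm$. Their usual coproducts $\Delta_\pm$ make them cocommutative coalgebras in the Drinfeld category.

\begin{lem}\label{lem:EK}
For the Etingof--Kazhdan quantization, $1_+$ is $U$-invariant, $1_-$ is $W$-invariant, and $J(1_\pm\ot1_\pm)=1_\pm\ot1_\pm$.
\end{lem}
\begin{proof}
In~\cite{EK} a module $V$ is identified with $\Hom_{\dd}(M_+\ot M_-,V)$, and $J$ is induced by the braided tensor product of the coalgebras $M_+$ and $M_-$. The vector $1_-$ corresponds to $\epsilon\ot\id$, which is a coalgebra morphism~\cite[Lemma~4.3]{Br}. This gives $J(1_-\ot1_-)=1_-\ot1_-$.

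The elements of $W$ act by precomposition with the maps $(y\ot\id)(\id\ot\Delta_-)$, where $y$ is a morphism $M_+\ot M_-\to M_+$. Since $\epsilon\circ y$ is a scalar multiple of $\epsilon\ot\epsilon$, such a map multiplies $\epsilon\ot\id$ by that scalar, which is its counit. The proof for $1_+$ is the same.
\end{proof}

\subsection{Untwisting}

A $D$-module algebra $(V,m)$ is braided commutative if $mc=m$. We write $V^\flat$ for $V$ with the product $m_0=mJ^{-1}$.

\begin{prop}\label{prop:untwist}
If $V$ is braided commutative, then $V^\flat$ is a commutative associative algebra in the ordinary sense, $\dd_\h$ acts on it by derivations, and $m_0t=0$. Dually, if $(M,\Delta_M)$ is a braided cocommutative $D$-module coalgebra, then $J\Delta_M$ is cocommutative and coassociative in the ordinary sense, and $tJ\Delta_M=0$.
\end{prop}
\begin{proof}
The product $m_0$ makes $V$ a commutative algebra in the Drinfeld category. So $\dd_\h$ acts by derivations, and $m_0=m_0\sigma e^{\h t/2}$. Using this relation twice gives $m_0(e^{\h t}-1)=0$. As $e^{\h t}-1$ is $\h t$ times a unit, we get $m_0t=0$, and then $m_0=m_0\sigma$.

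Put $\mu=m_0(\id\ot m_0)$. Associativity reads $\mu\Phi=m_0(m_0\ot\id)$. Therefore $\mu t_{23}=0$ and $\mu\Phi t_{12}=0$. Write $\Phi=1+\h t_{12}a+\h t_{23}b$. Then
\[
0=\mu\Phi t_{12}=\mu t_{12}(1+\h at_{12}).
\]
Hence $\mu t_{12}=0$ and $\mu\Phi=\mu$, so $m_0$ is associative. For coalgebras, reverse all compositions.
\end{proof}

Conversely, if $(V,m_0)$ is an ordinary commutative $\dd_\h$-algebra with $m_0t=0$, then $(V,m_0J)$ is a braided commutative $D$-module algebra~\cite[Proposition~1]{LS}. For a ring of functions, $m_0t=0$ means that the stabilizers are coisotropic. This is the star product of Theorem~\ref{thm:A}(a); see also~\cite{EKh}.

\subsection{Cohomology}

\begin{prop}\label{prop:cohomology}
There is a Lagrangian subalgebra $\mf m\subset\dd_\h$ deforming $\g^*$ such that, for every braided commutative $D$-module algebra $V$, we have
\[
H^\bullet(W,V)\cong H^\bullet(\mf m,V^\flat)
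\]
as graded algebras. For the Etingof--Kazhdan quantization one can take $\mf m=\g^*[[\h]]$.
\end{prop}
\begin{proof}
Let $M=D\ot_W\kk[[\h]]$. It is a $D$-module coalgebra generated by a group-like element $1_M$. The second leg of $R$ lies in $W$, so $R$ fixes $1_M\ot1_M$ and $M$ is braided cocommutative. By Proposition~\ref{prop:untwist}, $\Delta'=J\Delta_M$ is an ordinary cocommutative deformation of the coalgebra $M/\h M=U(\g)$.

We claim that $\Delta'$ has a group-like element $z\equiv1_M$. Suppose that $\Delta'z=z\ot z+\h^ks$ with $k\geq1$. Modulo $\h$, the element $s$ is a symmetric $2$-cocycle of the coalgebra $U(\g)\cong S(\g)$. The second cohomology of this coalgebra is $\Lambda^2\g$, so $s\equiv\Delta_0a-a\ot1-1\ot a$ for some $a$. Replacing $z$ by $z-\h^ka$ raises $k$, and the claim follows in the limit.

The map $y\mapsto yz$ sends $\dd_\h$ to the module $Q$ of those $v\in M$ with $\Delta'v=v\ot z+z\ot v$. This submodule is saturated, and $Q/\h Q$ lies in the space $\g$ of primitive elements of $U(\g)$. Modulo $\h$ the image of $\dd_\h$ is all of $\g$. Hence $Q$ is free of rank $\dim\g$ and $\dd_\h\to Q$ is onto. Its kernel $\mf m$ is a subalgebra and a direct summand, and it reduces to $\g^*$. It is Lagrangian because $t(z\ot z)=0$. The coalgebra map
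\[
U(\dd_\h)\ot_{U(\mf m)}\kk[[\h]]\longrightarrow(M,\Delta'),\qquad 1\longmapsto z,
\]
is bijective modulo $\h$, hence bijective. In the Etingof--Kazhdan case, Lemma~\ref{lem:EK} identifies $M$ with $M_-[[\h]]$ and allows us to take $z=1_-$.

Let $P\to M$ be a free resolution over $D$, and let $\tau\colon P\to P\ot P$ be a chain map lifting $\Delta_M$ which is linear for $\Delta$. The formula $m(f\ot g)\tau$ defines a product on the cohomology of $\Hom_D(P,V)$, independent of $P$ and $\tau$. Taking $P$ induced from $W$, we see that this algebra is $H^\bullet(W,V)$. In the same way, the data $(\Delta_0,\Delta',m_0)$ define the algebra $H^\bullet(\mf m,V^\flat)$. For the latter we may use the chain map $J\tau$, which lifts $\Delta'$ and is linear for $\Delta_0$. Since $f$ and $g$ are $D$-linear,
\[
m_0(f\ot g)J\tau=m_0J(f\ot g)\tau=m(f\ot g)\tau.
\]
So the two products coincide.
\end{proof}

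\subsection{Nested pairings}

This subsection is needed only for Theorem~\ref{thm:A}(a). An associator is even if it is unchanged when both of its arguments change sign. Even associators exist over $\mathbb Q$~\cite[Section~5]{Dr2}. The next lemma is a form of a theorem of Le--Murakami~\cite{LM}; see~\cite[Section~3.1]{Br}. We include a proof because we need it in families.

\begin{lem}\label{lem:alpha}
Let $\Phi$ be even. Let $\mf e$ be a Lie algebra over a commutative $\kk$-algebra $A$, finitely generated and projective as a module, with an invariant symmetric tensor $t$. There is a central element $\alpha\in1+\h U(\mf e)[[\h]]$ with the following property. If $\langle\,,\rangle\colon N\ot V\to A$ is an invariant pairing and $\phi=\langle-,\alpha\,-\rangle$, then the morphism $\phi(\id\ot\phi\ot\id)$ of the Drinfeld category is given by
\[
(n\ot n')\ot(v\ot v')\longmapsto\sum\langle n',\alpha_{(1)}v\rangle\langle n,\alpha_{(2)}v'\rangle,
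\qquad\Delta_0\alpha=\sum\alpha_{(1)}\ot\alpha_{(2)}.
\]
The element $\alpha$ is compatible with base change, and is killed by every derivation of $(A,\mf e)$ which kills $t$.
\end{lem}
\begin{proof}
Given invariant pairings $N_i\ot V_i\to A$, form the nested pairing $(N_2\ot N_1)\ot(V_1\ot V_2)\to A[[\h]]$ in the Drinfeld category. It is the ordinary nested pairing preceded by some associators. Using the antipode $S$ to move these to $V_1\ot V_2$, we can write it as $\langle-,\gamma\,-\rangle$. Here $\gamma=1+O(\h)$ is an invariant element of $U(\mf e)^{\ot2}[[\h]]$, given by a universal formula. We have to solve $\gamma\,(\alpha\ot\alpha)=\Delta_0\alpha$.

Take $V_i=U(\mf e)$ and let $N_i$ be its dual. In a braided category, braiding the $N_i$ before a nested pairing has the same effect as braiding the $V_i$. Thus $e^{\h t/2}\gamma=\gamma_{21}e^{\h t/2}$. Since $t$ commutes with invariant elements, $\gamma=\gamma_{21}$. Computing the triple nested pairing with its two bracketings gives
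\[
S^{\ot3}(\Phi_{321})\,\gamma_{12}\gamma_{12,3}=\gamma_{23}\gamma_{1,23}\,\Phi.
\]
The anti-automorphism $S^{\ot3}$ fixes the $t_{ij}$, so it multiplies a Lie monomial of degree $k$ in them by $(-1)^{k-1}$. As $\log\Phi$ is an even Lie series and $\Phi_{321}=\Phi^{-1}$, we get $S^{\ot3}(\Phi_{321})=\Phi$.

For central $\alpha$, the element $\gamma'=\gamma\,(\alpha\ot\alpha)(\Delta_0\alpha)^{-1}$ satisfies the same two relations as $\gamma$. Start from $\alpha=1$, and suppose that $\gamma'=1+\h^ks+O(\h^{k+1})$. The relations say that $s$ is a symmetric $2$-cocycle of the coalgebra $U(\mf e)$. Hence $s=\Delta_0a-a\ot1-1\ot a$ for a unique $a$ which has no linear component under the symmetrization isomorphism $S(\mf e)\cong U(\mf e)$. By uniqueness $a$ is compatible with base change and is killed by the derivations in the statement. In particular it is central. Replacing $\alpha$ by $\alpha(1+\h^ka)$ raises $k$, and we pass to the limit.
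\end{proof}

\begin{rmk}
Such a normalization is stated for all associators in~\cite[Proposition~3.4]{Br}. We use only the even case, because the identity $S^{\ot3}(\Phi)=\Phi^{-1}$, on which the argument rests, requires the odd part of $\log\Phi$ to act by zero.
\end{rmk}

\section{The Hochschild cohomology of a quantum homogeneous space}

In this section $U$ is any quantization of $\g$, and $X$ is affine or formal. We prove the following result, which contains Theorem~\ref{thm:B}.

\begin{thm}\label{thm:general}
Let $B$ be a quantization of $X$ over $U$. There is a commutative algebra $L^\flat$ deforming $L_0=\cO(Y)$, on which $\dd_\h$ acts by derivations, such that as graded algebras
\[
\HH(B)\cong H^\bullet(\mf m,L^\flat).
\]
The induced action of $\dd$ on $Y$ depends only on $X$. It is transitive, and the stabilizer of $p\in X$ is $\mf l_p$. If $X$ is formal, then $L^\flat\cong\Hom_{U(\mf l_\h)}(U(\dd_\h),\kk[[\h]])$ for a Lagrangian subalgebra $\mf l_\h$ deforming $\mf l_p$.
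\end{thm}

We begin by recalling the full center~\cite{Da1,Da2} in a form adapted to our completions. Let
\[
E=\Hom_U(D,B)\cong\Hom(W,B).
\]
This is a $D$-module algebra, for the action $(d'f)(d)=f(dd')$ and the convolution product. The map $\zeta\colon E\to B$, $f\mapsto f(1)$, is a morphism of $U$-module algebras. By~\eqref{eq:R}, the formulas
\[
(bf)(w)=b\,f(w),\qquad(fb)(w)=\sum f(R''w)\,(R'b)\qquad(b\in B,\ w\in W)
\]
make $E$ a $B$-bimodule. The algebra $W$ acts by bimodule maps, and $E^W=B$ as a bimodule. Put
\[
L=\{f\in E\ :\ bf=fb\ \text{ for all }b\in B\}.
\]

\begin{lem}\label{lem:full}
The module $L$ is a $D$-stable subalgebra of $E$, and it is braided commutative. If $V$ is a braided commutative $D$-module algebra and $\psi\colon V\to B$ is a surjective morphism of $U$-module algebras, then $v\mapsto(d\mapsto\psi(dv))$ is a morphism of $D$-module algebras $V\to L$.
\end{lem}
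\begin{proof}
Let $E'$ be the set of $f\in E$ such that
\begin{equation}\label{eq:central}
b\,\zeta(f)=\sum\zeta(R''f)\,(R'b)\qquad\text{for all }b\in B.
\end{equation}
Both sides are $U$-linear functions of $b\ot f$. Since $1\ot u=\sum\Delta(u_{(2)})(S^{-1}u_{(1)}\ot1)$, it follows that $E'$ is $U$-stable. The last identity in~\eqref{eq:R} shows that $E'$ is a subalgebra. By definition $f\in L$ if and only if $Wf\subset E'$. As $D=UW$, this is equivalent to $Df\subset E'$. So $L$ is a $D$-stable subalgebra.

Taking $b=\zeta(g)$ in~\eqref{eq:central}, we see that the two maps $m,mc\colon L\ot L\to E$ agree after composition with $\zeta$. They are $D$-linear, hence equal. For the last claim, the given map is a morphism of $D$-module algebras $V\to E$. Writing $b=\psi(v')$, braided commutativity of $V$ shows that its image satisfies~\eqref{eq:central}. Being $D$-stable, this image lies in $L$.
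\end{proof}

Let $(C^\bullet,d)$ be the Hochschild complex of $B$ with coefficients in $E$, so that $C^q=\Hom(W,C^q(B))$ and $H^0(C)=L$.

\begin{lem}\label{lem:acyclic}
We have $\h H^q(C)=0$ for $q>0$, and $L/\h L=L_0$.
\end{lem}
\begin{proof}
Let $d_B$ be the differential of $C^\bullet(B)$. Since $R=1+\h r+O(\h^2)$, for $f\in C^q$ we have
\begin{equation}\label{eq:d}
(df)(w)=d_B\big(f(w)\big)+(-1)^{q+1}\h\sum_if(x^iw)\cup x_i+O(\h^2).
\end{equation}
So the cohomology of $C/\h C$ is $K^\bullet$, and its Bockstein operator is $\beta$.

Let $f$ be a cocycle of positive degree. Its class in $K$ is killed by $\beta$, so it is in the image of $\beta$ by Proposition~\ref{prop:classical}. This means that $f=\h^{-1}da+de+\h f_1$ for some cochains $a,e,f_1$ with $da\in\h C$. Thus
\[
\h f=d(a+\h e)+\h(\h f_1),
\]
and $f_1$ is again a cocycle. Iterating and summing the resulting series shows that $\h f$ is a coboundary.

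The submodule $L\subset E$ is saturated, and $L/\h L\subset L_0$ by~\eqref{eq:d}. Conversely, let $f\in E$ lift an element of $L_0$. Then $df=\h(de+\h f_1)$ for some $e\in E$ and some cocycle $f_1$. By the first part $\h f_1=da$ for some $a$. Hence $f-\h e-\h a\in L$.
\end{proof}

\begin{prop}\label{prop:HH}
There is an isomorphism of graded algebras $\HH(B)\cong H^\bullet(W,L)$.
\end{prop}
\begin{proof}
Define a second product on $E$ by
\[
(f*g)(w)=\sum\big(f\cdot g(w_{(1)})\big)(w_{(2)}),
\]
where the dot is the right action of $B$. It is left $B$-linear, and $(fb)*g=f*(bg)$. It is also right $B$-linear. Indeed, if $\tilde R$ is a second copy of $R$, the last identity in~\eqref{eq:R} shows that the values of $f*(gb)$ and $(f*g)b$ at $w$ are both equal to
\[
\sum\big(f\cdot g(R''w_{(1)})\big)(\tilde R''w_{(2)})\,(\tilde R'R'b).
\]
So $*$ defines a cup product on $C^\bullet$. This product is $W$-linear for the opposite coproduct. On $E^W$ it is the product of $B$, and on $L$ it is $f*g=gf$.

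Let $\tilde C^q=\{f\in C^q: df\in\h C^{q+1}\}$, with differential $\h^{-1}d$. This complex is closed under the cup product, and its cohomology is the quotient of $H^\bullet(C)$ by the classes killed by $\h$. By Lemma~\ref{lem:acyclic} it is a resolution of $L$. Define $\tilde C(B)$ in the same way; its cohomology is $\HH(B)$. By~\eqref{eq:d} we have $\tilde C^q=\Hom(W,\tilde C^q(B))$. So the terms of $\tilde C$ are coinduced, and $\tilde C^W=\tilde C(B)$.

Lemma~\ref{lem:cup} now identifies $\HH(B)$ with the cohomology algebra defined by the opposite coproduct of $W$ and the opposite product of $L$. This is the graded opposite of $H^\bullet(W,L)$. The latter algebra is graded commutative by Proposition~\ref{prop:cohomology}, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:full} and Proposition~\ref{prop:untwist}, $L^\flat$ is a commutative $\dd_\h$-algebra with $m_0t=0$. By Lemma~\ref{lem:acyclic} it deforms $L_0$. Propositions~\ref{prop:HH} and~\ref{prop:cohomology} give the isomorphism.

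The action of $\dd$ on $L_0$ is the restriction of its action on $\Hom_{U(\g)}(U(\dd),A)$, so it does not depend on $B$. As $\zeta$ is $\g$-linear, $\g$ is tangent to $X\subset Y$ and spans $T_pX$. If $f(1)=0$ and $\xi\in\g^*$, then the value of $\xi f$ at $p$ is the pairing of $\xi$ with the linear term of $f$ in $\mf h_p$. So $\g^*$ maps onto the normal space $\mf h_p^*$, and the action is transitive. The equation defining $L_0$, taken at $w=1$ and evaluated at $p$, says that $\mf l_p$ fixes $p$. By dimension $\mf l_p$ is the whole stabilizer.

Suppose that $X$ is formal, and let $n=\dim\g$. Then $L_0\cong\kk[[y_1,\dots,y_n]]$, and lifting the coordinates gives $L^\flat\cong\kk[[\h,y_1,\dots,y_n]]$. Let $\chi\colon L^\flat\to\kk[[\h]]$ be evaluation at $y=0$, and let $\mf l_\h$ be its stabilizer. By transitivity $\mf l_\h$ is a direct summand of $\dd_\h$ reducing to $\mf l_p$. It is Lagrangian because $m_0t=0$. Finally, $f\mapsto(u\mapsto\chi(uf))$ is a morphism of $\dd_\h$-algebras from $L^\flat$ to $\Hom_{U(\mf l_\h)}(U(\dd_\h),\kk[[\h]])$. It is bijective modulo $\h$ by transitivity and the PBW theorem, hence bijective.
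\end{proof}

\section{The Duflo isomorphism}

From now on $U$ is the Etingof--Kazhdan quantization, so that $\dd_\h=\dd[[\h]]$ and $\mf m=\g^*[[\h]]$.

\begin{thm}\label{thm:duflo}
Under either hypothesis of Theorem~\ref{thm:A}, there is an isomorphism of $\dd$-algebras $L^\flat\cong L_0[[\h]]$. Consequently
\[
\HH(B)\cong H^\bullet(\g^*,L_0)[[\h]]\cong H^\bullet_\pi(X)[[\h]]
\]
as graded algebras.
\end{thm}

The second assertion follows from the first, by Theorem~\ref{thm:general} and Proposition~\ref{prop:classical}. We prove the first in each case.

\subsection{Twisted star products}

Suppose that $\dd$ acts on $A$ with $m_At=0$, that $B=(A[[\h]],m_AJ)$, and that $\Phi$ is even. The bracket is then $\{a,b\}=\sum(x_ia)(x^ib)$. The product $m$ of $L_0$ satisfies $mt=0$, because it is the reduction of that of $L^\flat$. So $V=(L_0[[\h]],mJ)$ is a braided commutative $D$-module algebra.

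It is enough to construct a morphism of $U$-module algebras
\[
\psi\colon V\longrightarrow B,\qquad\psi(f)\equiv f(1)\bmod\h.
\]
Indeed, such a $\psi$ is surjective. Lemma~\ref{lem:full} then gives a morphism $V\to L$ which is the identity of $L_0$ modulo $\h$, hence an isomorphism. Therefore $L^\flat\cong V^\flat=L_0[[\h]]$.

\medskip\noindent\emph{The classical pairing.}
The $\g$-linear map $f\mapsto f(1)$ extends uniquely to a $\dd$-linear map
\[
\langle\,,\rangle\colon M_+\ot L_0\longrightarrow A,\qquad\langle1_+,f\rangle=f(1).
\]
Write $t=\sum e_j\ot e^j$. For $n\in M_+$, $f,g\in L_0$ and $b\in A$ we have
\begin{equation}\label{eq:pairing}
\langle n,fg\rangle=\sum\langle n_{(1)},f\rangle\langle n_{(2)},g\rangle,
\qquad\sum_j(e_jb)\langle n,e^jf\rangle=0.
\end{equation}
By $\dd$-linearity it suffices to check this for $n=1_+$. The first identity is then clear. By the definition of $L_0$, the left-hand side of the second is
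\[
\sum_i(x_ib)f(x^i)+\sum_i(x^ib)\,x_if(1)=\{b,f(1)\}+\{f(1),b\}=0.
\]

\medskip\noindent\emph{The corrected pairing.}
Let $\mathcal Q$ be the kernel of $A\ot\dd\to T$. It is a Lie algebra over $A$ and a direct summand of $A\ot\dd$, and its fibers are the stabilizers $\mf q_p$. Its orthogonal $\mathcal Q^\perp$ is spanned by the elements $\sum(e_jb)\ot e^j$. Since $m_At=0$, it is contained in $\mathcal Q$, and it is an ideal by invariance of the form. So $\mf e=\mathcal Q/\mathcal Q^\perp$ is a quadratic Lie algebra over $A$. Let $\bar t$ be its canonical tensor and let $\alpha$ be the element given by Lemma~\ref{lem:alpha}. Since $\dd$ acts by derivations of $(A,\mf e)$ which kill $\bar t$, it kills $\alpha$.

Extend $\langle n,-\rangle$ by $A$-linearity to $A\ot L_0$. By~\eqref{eq:pairing} it factors through the $\mathcal Q^\perp$-coinvariants, on which $\mf e$ acts. We thus obtain a $\dd$-linear map
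\[
\phi\colon M_+\ot L_0\longrightarrow A[[\h]],\qquad\phi(n\ot f)=\langle n,\alpha f\rangle.
\]

\begin{lem}\label{lem:measuring}
In the Drinfeld category of $\dd$, with associativity constraints understood, we have
\begin{equation}\label{eq:measuring}
\phi\,(\id\ot m)=m_A\,(\phi\ot\phi)\,(\id\ot c_{M_+,L_0}\ot\id)\,(\Delta_+\ot\id\ot\id).
\end{equation}
\end{lem}
\begin{proof}
It suffices to compare the values of the two sides at each point $p$. In the formal case this is because both sides are $\dd$-linear and $\dd$ acts transitively.

For a $\dd$-module $N$ put $\bar N=N/\mf q_p^\perp N$. This is a module over $\mf e_p=\mf q_p/\mf q_p^\perp$. The image of $t$ in $(\dd/\mf q_p^\perp)^{\ot2}$ is $\bar t\in\mf e_p^{\ot2}$. Hence any tensor product of projections $N\to\bar N$ intertwines the operators $t_{ij}$ with the $\bar t_{ij}$. It therefore intertwines the associators and braidings of $\dd$ with those of $\mf e_p$.

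The value $\langle\,,\rangle_p$ of the classical pairing at $p$ is $\mf q_p$-invariant and vanishes on $M_+\ot\mf q_p^\perp L_0$. So it descends to an invariant pairing of $\bar M_+$ with $\bar L_0$. The value of $\phi$ at $p$ descends to $\bar\phi=\langle-,\alpha_p-\rangle_p$. The right-hand side of~\eqref{eq:measuring}, applied to $n\ot(f\ot g)$ and evaluated at $p$, is thus
\[
(\bar\phi\ot\bar\phi)(\id\ot c\ot\id)\big(\nu\ot(\bar f\ot\bar g)\big),\qquad\nu=\sum\bar n_{(1)}\ot\bar n_{(2)},
\]
computed in the Drinfeld category of $\mf e_p$. Naturality of the braiding gives
\[
(\bar\phi\ot\bar\phi)(\id\ot c\ot\id)(c\ot\id\ot\id)=\bar\phi\,(\id\ot\bar\phi\ot\id).
\]
Moreover $c\nu=\nu$, because $M_+$ is cocommutative in the Drinfeld category. By Lemma~\ref{lem:alpha} the value in question is therefore
\[
\sum\big\langle\bar n_{(2)},(\alpha_p)_{(1)}\bar f\big\rangle_p\,\big\langle\bar n_{(1)},(\alpha_p)_{(2)}\bar g\big\rangle_p.
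\]
The value of the left-hand side is $\langle n,\tilde\alpha(fg)\rangle_p$, where $\tilde\alpha\in U(\mf q_p)[[\h]]$ is any lift of $\alpha_p$. The two agree by the Leibniz rule, the first identity in~\eqref{eq:pairing} and the symmetry of $\Delta_+$.
\end{proof}

Now set $\psi(f)=\phi J(1_+\ot f)$. This map reduces to $f\mapsto f(1)$. It is $U$-linear, because $\phi J$ is $D$-linear and $1_+$ is $U$-invariant. Transport~\eqref{eq:measuring} to $D$-modules by the equivalence of Theorem~\ref{thm:drinfeld}. The maps $\phi$, $m$, $m_A$ and $\Delta_+$ become $\phi J$, the product of $V$, the product of $B$ and $J^{-1}\Delta_+$. By Lemma~\ref{lem:EK},
\[
J^{-1}\Delta_+(1_+)=1_+\ot1_+,\qquad\sigma R(1_+\ot f)=f\ot1_+.
\]
Evaluating the transported identity on $1_+\ot f\ot g$ shows that $\psi$ is multiplicative. Being surjective, it is also unital. This proves case (a).

\subsection{Semisimple Lagrangian subalgebras}

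Suppose that every $\mf l_p$ is semisimple. We first observe that $L^\flat\cong L_0[[\h]]$ as an algebra. In the formal case we saw this above. In the affine case $S_A(\mathcal H)$ is smooth, so its map to $L_0$ lifts to $L^\flat$. Each $L^\flat/\h^k$ is noetherian and is an iterated extension of copies of $L_0$, hence is complete for the ideal generated by $\mathcal H$. The lift therefore extends to $L_0=\widehat S_A(\mathcal H)$, and gives the required isomorphism.

It remains to trivialize the deformation of the action. Let $\Theta$ be the module of vector fields on $Y$. The first nonzero term of the deformation, say of order $\h^k$, is a $1$-cocycle $\rho\colon\dd\to\Theta$. If it is the coboundary of $v\in\Theta$, then conjugation by $\exp(\h^kv)$ removes it. So it is enough to prove that $H^1(\dd,\Theta)=0$, which we do by Whitehead's argument.

The Lie algebroid $L_0\ot\dd$ acts on $\Theta$ by $(f\ot y)\cdot v=f\,[y,v]$. Its anchor $L_0\ot\dd\to\Theta$ is onto, by Theorem~\ref{thm:general} and Nakayama's lemma. The kernel $\mathcal L$ is a Lie algebra over $L_0$ with fibers $\mf l_p$, and it is a Lagrangian direct summand because $mt=0$. Thus $\Theta$ is the coadjoint module $\mathcal L^*$. The Killing form of $\mathcal L$ is nondegenerate, since it is so at every closed point. Its inverse $\sum u_j\ot u^j$ is $\dd$-invariant, and $\sum u_ju^j$ acts on $\Theta$ as the identity.

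Extend $\rho$ by $L_0$-linearity, so that $y\cdot\rho(u)=\rho([y,u])+u\cdot\rho(y)$ for $y\in\dd$ and $u\in\mathcal L$. Put $v=\sum u_j\cdot\rho(u^j)$. Then
\[
y\cdot v=\sum_j\Big([y,u_j]\cdot\rho(u^j)+u_j\cdot\rho([y,u^j])\Big)+\sum_ju_ju^j\cdot\rho(y)=\rho(y),
\]
since the first sum vanishes by invariance. This proves case (b), and completes the proof of Theorem~\ref{thm:duflo}.

\subsection{Examples}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
We check hypothesis (a). For (i), the action of $\dd$ on $G$ by translations and dressing transformations descends to $G/H$, because $H$ is a Poisson subgroup. Its stabilizers on $G$ are Lagrangian, so those on $G/H$ are coisotropic, and $r$ induces the quotient bracket.

For (ii), let $\mathbf r\in\g\ot\g$ be the $r$-matrix. The map $\dd\to\g$ sending $x+\xi$ to $x+(\xi\ot\id)\mathbf r$ is a Lie algebra morphism which takes $r$ to $\mathbf r$. It extends the action to $\dd$. The bracket $m_A\mathbf r$ is skew-symmetric, which says exactly that $m_At=0$. By~\cite{Mo}, the Fock--Rosly bracket~\cite{FR} on a power of a group is of this form, for the transitive action by left and right translations of the factors.
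\end{proof}

\begin{rmk}\label{rmk:sym}
Let $\g$ be semisimple with a factorizable $r$-matrix $\mathbf r$, so that $\dd\cong\g\oplus\g$. Let $\theta$ be an involution of $G$ with $(\theta\ot\theta)\mathbf r=\mathbf r_{21}$. For the standard $r$-matrix, every quasi-split involution is conjugate to one of these. The Poisson structure of $G$ descends to $G/G^\theta$, and the Lagrangian subalgebra at the origin is the graph of $\theta$, which is isomorphic to $\g$. Hence case (b) applies to every quantization of this symmetric space over $U$.
\end{rmk}

\begin{rmk}
In case (a) the isomorphism of centers is explicit. A Casimir function $a$ defines the element $f_a\colon w\mapsto\epsilon(w)a$ of $L_0$, and its image in $Z(B)$ is $\phi J(1_+\ot f_a)$. For $X=G$ the Lie algebra $\mf e$ is zero and $\alpha=1$, so the associator need not be even.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Br} Brochier A., A Duflo star product for Poisson groups, \emph{SIGMA} \textbf{12} (2016), 088, arXiv:1604.08450.

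\bibitem{Da1} Davydov A., Centre of an algebra, \emph{Adv. Math.} \textbf{225} (2010), arXiv:0908.1250.

\bibitem{Da2} Davydov A., Full centre of an $H$-module algebra, arXiv:1002.0132.

\bibitem{Dr1} Drinfeld V.G., Quantum groups, in Proceedings of the International Congress of Mathematicians (Berkeley, 1986), Amer. Math. Soc., 1987, 798--820.

\bibitem{Dr2} Drinfeld V.G., On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, \emph{Leningrad Math.~J.} \textbf{2} (1991), 829--860.

\bibitem{Dr3} Drinfeld V.G., On Poisson homogeneous spaces of Poisson--Lie groups, \emph{Theoret. and Math. Phys.} \textbf{95} (1993), 524--525.

\bibitem{Du} Duflo M., Op\'erateurs diff\'erentiels bi-invariants sur un groupe de Lie, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{10} (1977), 265--288.

\bibitem{EK} Etingof P., Kazhdan D., Quantization of Lie bialgebras.~I, \emph{Selecta Math.} \textbf{2} (1996), 1--41, arXiv:q-alg/9506005.

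\bibitem{EKh} Etingof P., Kazhdan D., Quantization of Poisson algebraic groups and Poisson homogeneous spaces, in Sym\'etries quantiques (Les Houches, 1995), North-Holland, 1998.

\bibitem{FT} Feng P., Tsygan B., Hochschild and cyclic homology of quantum groups, \emph{Comm. Math. Phys.} \textbf{140} (1991), 481--521.

\bibitem{FR} Fock V.V., Rosly A.A., Poisson structure on moduli of flat connections on Riemann surfaces and $r$-matrix, arXiv:math/9802054.

\bibitem{Ko} Kontsevich M., Deformation quantization of Poisson manifolds, \emph{Lett. Math. Phys.} \textbf{66} (2003), 157--216.

\bibitem{Kr1} Kr\"ahmer U., On the Hochschild (co)homology of quantum homogeneous spaces, arXiv:0806.0267.

\bibitem{Kr2} Kr\"ahmer U., The Hochschild cohomology ring of the standard Podle\'s quantum sphere, arXiv:0806.1615.

\bibitem{LM} Le T.T.Q., Murakami J., Parallel version of the universal Vassiliev--Kontsevich invariant, \emph{J.~Pure Appl. Algebra} \textbf{121} (1997), 271--291.

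\bibitem{LS} Li-Bland D., \v{S}evera P., On deformation quantization of Poisson--Lie groups and moduli spaces of flat connections, arXiv:1307.2047.

\bibitem{Lu} Lu J.-H., A note on Poisson homogeneous spaces, arXiv:0706.1337.

\bibitem{MT} Manchon D., Torossian C., Cohomologie tangente et cup-produit pour la quantification de Kontsevich, \emph{Ann. Math. Blaise Pascal} \textbf{10} (2003), 75--106.

\bibitem{Mo} Mouquin V., The Fock--Rosly Poisson structure as defined by a quasi-triangular $r$-matrix, arXiv:1610.01782.

\bibitem{Ne} Negron C., Braided Hochschild cohomology and Hopf actions, arXiv:1511.07059.

\end{thebibliography}

\end{document}
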